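\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Proton Decay into a Light Gravitino or Axino through Operators
of Lower Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the couplings $\lambda''_{ijk}U^c_iD^c_jD^c_k$ induce proton
decay into a light gravitino or axino through operators of lower dimension
than those used so far to bound them. For 2 TeV superpartners, a 400 GeV bino
and $F_a=10^{10}$ GeV, we obtain $|\lambda''_{112}|<2\times10^{-16}$ for the
Dine-Fischler-Srednicki-Zhitnitskii (DFSZ) axino. For the hadronic axino with
a $10\%$ splitting of the squared squark masses, we obtain
$|\lambda''_{112}|<1.3\times10^{-14}$. At the same experimental lifetime
limit, these are stronger than the existing bounds by factors of $20$ and
$30$--$300$. A Higgsino loop strengthens the bounds on all six
$\lambda''_{2jk}$ and $\lambda''_{3jk}$, by $500$--$5000$ for the DFSZ axino
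and by an estimated $15$--$50$ for the gravitino.
\end{abstract}
\maketitle

Baryon number violation alone makes the proton unstable if there is a
sufficiently light neutral fermion \cite{chang}. Supersymmetric models offer
two natural candidates, the gravitino of gauge mediation and the axino that
accompanies a Peccei-Quinn (PQ) symmetry. Choi, Chun and Lee \cite{ccl}
studied the decay into a kaon and either of these particles through
tree-level squark exchange. Using naive dimensional analysis (NDA) for the
hadronic matrix elements, they found
\begin{equation}
\lambda''_{112}\le5\times10^{-16}\,x^2\,\frac{m_{3/2}}{\rm eV},\qquad
\lambda''_{112}\le7\times10^{-16}\,\frac{x^2}{c_q}\,
\frac{F_a}{10^{10}\,{\rm GeV}} .
\label{old}
\end{equation}
Here $x=m_0/300$ GeV, $m_0$ is the squark mass, and $F_a$ is the PQ scale. The
coefficient $c_q$ is of order one for the DFSZ axino and $10^{-3}$--$10^{-2}$
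for the hadronic axino. Choi, Hwang and Lee \cite{chl} bounded the other
$\lambda''_{ijk}$ by multiplying the same amplitudes by flavor-changing loop
factors. To our knowledge these remain the reference bounds \cite{barbier},
and later estimates of the gravitino mode use the same power counting
\cite{later}.

The operators behind Eq.~(\ref{old}) have dimension eight for the gravitino
and seven for the axino. In this paper we compute operators with one
derivative fewer, and normalize their matrix elements with lattice results.
Several ingredients are known. The tree-level axino-neutralino mixing of the
DFSZ model is given in Ref.~\cite{bae}. Covi, Roszkowski and Small
\cite{covi} found the gluino-induced coupling of the hadronic axino to quarks
and squarks. Such couplings have been combined with $\lambda''$ in the decay
of a heavy axino \cite{heavy}. Proton decay into a light bino is treated in
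Refs.~\cite{chang,bino}, and a Higgsino loop is important also in
dimension-five proton decay \cite{goto}. What we add are the coefficients of
the lower-dimensional gravitino and axino operators, and the bounds that
follow from them.

We use left-handed two-component spinors and the superpotential
\begin{equation}
W=\mu H_u\!\cdot\!H_d+y_{u_i}U^c_i\,Q_i\!\cdot\!H_u
+y_{d_j}D^c_j\,Q'_j\!\cdot\!H_d+\tfrac12\lambda''_{ijk}U^c_iD^c_jD^c_k .
\label{W}
\end{equation}
In terms of mass eigenstates, $Q_i=(u_i,V_{ia}d_a)$ and
$Q'_j=(V^*_{bj}u_b,d_j)$. The Yukawa couplings are $y_u=m_u/(v\sin\beta)$ and
$|y_d|=m_d/(v\cos\beta)$, with $v=174$ GeV. Overall phases of amplitudes will
be dropped. We take one $\lambda''_{ijk}$ at a time, defined at the scale
$m_0$. We assume that the singlet squark masses are flavor diagonal, as in
gauge mediation. We work at leading order in $v^2$ over the squares of the
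superpartner masses and of the heavy Higgs mass $m_A$.

For a fermion $\chi$ of negligible mass, the amplitude for $p\to K^+\chi$ is
$\bar u_\chi({\cal A}_LP_L+{\cal A}_RP_R)u_p$, and
\begin{equation}
\Gamma=\frac{m_p}{32\pi}\Big(1-\frac{m_K^2}{m_p^2}\Big)^2
\big(|{\cal A}_L|^2+|{\cal A}_R|^2\big).
\end{equation}
The Super-Kamiokande limit of $5.9\times10^{33}$ yr on $p\to K^+\bar\nu$
\cite{sk} applies and gives
\begin{equation}
|{\cal A}_{L,R}|<2.7\times10^{-32}.
\label{limit}
\end{equation}
Operators that differ by $\chi\leftrightarrow\bar\chi$ produce opposite
helicities and do not interfere. It is therefore enough to compute the
leading term for one helicity.

We begin with the gravitino, that is, with its Goldstino component $G$. On
shell, its coupling to the chiral multiplets $(\phi_I,\psi_I)$ through the
supercurrent \cite{fayet} reduces to
\begin{equation}
{\cal L}_G=\frac2F\sum_I\partial^\nu\phi_I^*\,(\psi_I\partial_\nu G)
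+{\rm h.c.},\qquad F=\sqrt3\,m_{3/2}M_P .
\label{LG}
\end{equation}
Since $G$ always carries a derivative, there is no operator of dimension six.
At dimension seven, the three quarks must form the Lorentz representation
$(1,\frac12)$ of $\partial_\nu G$ or the representation $(\frac12,1)$ of
$\partial_\nu\bar G$. The gauge singlets with $B=-1$ are $u^cd^cd^c$ and
$\bar Q\bar Qd^c$, and only the second contains one of these representations.
This leaves the single structure
\begin{equation}
{\cal O}_7=\epsilon_{abc}\,(d^{c\,a}_k\sigma^\nu\bar Q_i^{\,b})\cdot
(\bar Q_j^{\prime\,c}\,\partial_\nu\bar G),
\end{equation}
where the dot contracts the two doublets. Operators with one Higgs expectation
value contain $G$ instead of $\bar G$, as does the operator of
Ref.~\cite{ccl}, so they cannot cancel ${\cal O}_7$.

To generate ${\cal O}_7$, two singlet quarks must be turned into doublets. At
one loop this requires a Higgs multiplet exchanged between $U^c_i$ and
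$D^c_j$. Call their components $(\tilde U,U)$ and $(\tilde D,D)$, and the
Higgsinos $h_{u,d}$. The vertices are
\begin{align}
-{\cal L}\supset{}&\lambda''\epsilon_{abc}
(\tilde D^bU^a+\tilde U^aD^b)\,d_k^{c\,c}
+y_u(\bar U\bar Q\!\cdot\!H_u^*+\tilde U^*\bar Q\!\cdot\!\bar h_u)
\nonumber\\
&+y_d(\bar D\bar Q'\!\cdot\!H_d^*+\tilde D^*\bar Q'\!\cdot\!\bar h_d).
\end{align}
With one doublet light, the Euclidean propagators
$\langle H_uH_u^*\rangle$ and $\langle H_dH_d^*\rangle$ are
\begin{equation}
\Delta_u=\frac{\sin^2\beta}{k^2}+\frac{\cos^2\beta}{k^2+m_A^2},\qquad
\Delta_d=\frac{\cos^2\beta}{k^2}+\frac{\sin^2\beta}{k^2+m_A^2}.
\end{equation}

The vertex (\ref{LG}) already supplies the one external momentum that we
need, so all the others can be set to zero. Emission of $\bar G$ from an
external leg costs a second external momentum and can be dropped. If $\bar G$
is emitted from the $U$ or $D$ line, the fermion leaving the $\lambda''$
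vertex becomes a squark, and both Yukawa vertices carry Higgsinos. The
numerator is then
$k^\rho k^\nu(\bar Q\bar Q')(d^c\sigma_\rho\partial_\nu\bar G)$. Its angular
average vanishes by the Goldstino equation of motion.

There remain two boxes with emission from the Higgs line. In the first, the
propagators are those of $U$, $\tilde D$, $H_u$, and
$\langle\bar h_u\bar h_d\rangle\propto\mu/(k^2+|\mu|^2)$. It gives
\begin{equation}
\frac{2\lambda''y_uy_d\,\mu}{F}\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{k^\rho k^\nu\,\Delta_u\;
(d^c\sigma_\rho\bar Q)\cdot(\bar Q'\partial_\nu\bar G)}
{k^2(k^2+m_{\tilde D}^2)(k^2+|\mu|^2)}
=\frac{\lambda''y_uy_d\,\mu}{32\pi^2F}\,J_u\,{\cal O}_7 ,
\label{box}
\end{equation}
where we define
\begin{equation}
J_u=\int_0^\infty\!\frac{k^2dk^2\,\Delta_u}
{(k^2+m_{\tilde D}^2)(k^2+|\mu|^2)},\qquad
J_d=\int_0^\infty\!\frac{k^2dk^2\,\Delta_d}
{(k^2+m_{\tilde U}^2)(k^2+|\mu|^2)} .
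\end{equation}
These integrals are positive, and converge in both the ultraviolet and the
infrared.

The second box follows from the first by the substitution
\begin{equation}
U\leftrightarrow D,\quad Q\leftrightarrow Q',\quad H_u\leftrightarrow H_d,
\quad y_u\leftrightarrow y_d,\quad\lambda''\to-\lambda'',\quad\mu\to-\mu,
\label{mirror}
\end{equation}
which leaves the relevant terms of $W$ invariant. On shell, ${\cal O}_7$ is
symmetric in the spinor indices of the two doublets. Exchanging them
therefore gives three minus signs, from color, $SU(2)_L$ and Fermi
statistics. The total coefficient of ${\cal O}_7$ is
\begin{equation}
C_7=\frac{\lambda''_{ijk}\,y_{u_i}y_{d_j}\,\mu}{32\pi^2F}\,(J_u-J_d).
\label{C7}
\end{equation}
As a check on the relative sign, switch off the soft terms, so that
$\Delta_u=\Delta_d=1/(k^2+|\mu|^2)$ and $m_{\tilde U}=m_{\tilde D}=0$. Then
$C_7$ vanishes, as it must when the Goldstino decouples. For
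$|\mu|=m_A=m_{\tilde U}=m_{\tilde D}=m_0$ we have instead
\begin{equation}
J_u-J_d=-\frac{\cos2\beta}{2m_0^2},\qquad J_u+J_d=\frac{3}{2m_0^2}.
\end{equation}
Thus $C_7$ falls as $1/m_0$, whereas the amplitudes of Ref.~\cite{chl} fall
as $1/m_0^2$. Box graphs appear in that work too, but were estimated there
with the momentum dependence of the tree amplitude.

For $i=2,3$, the light-quark part of $Q_i\cdot Q'_j$ is
$-V_{ia}V^*_{1j}\,d_au$. The kaon mode is therefore governed by the following
flavor factors and quark structures:
\begin{align}
\kappa_{i12}=|y_{u_i}y_sV_{is}V_{us}|,\quad
\kappa_{i13}=|y_{u_i}y_bV_{is}V_{ub}|&\qquad\text{for }(us)_Ld_R,\nonumber\\
\kappa_{i23}=|y_{u_i}y_bV_{id}V_{ub}|&\qquad\text{for }(ud)_Ls_R .
\label{kappa}
\end{align}
For $\lambda''_{i12}$ we have omitted a term proportional to the down quark
Yukawa coupling. It changes the amplitudes below by less than $15\%$.

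The conjugate of ${\cal O}_7$ contains the current
$N^\rho_{yzw}=q_{L\{y}(\overline{q^C_{Lz\}}}\gamma^\rho q_{Rw})$, where the
braces denote flavor symmetrization. Its leading chiral realization is
\cite{lmw,ma}
\begin{equation}
N^\rho_{yzw}\to c\,\big(g^{\rho\nu}-\tfrac14\gamma^\rho\gamma^\nu\big)P_L\,
(\xi\,iD_\nu B\,\xi)_{\{y|m}\,\Sigma_{|z\}n}\,\epsilon_{wmn}.
\label{chiral}
\end{equation}
Here $B$ is the baryon octet, $\Sigma=\xi^2=\exp(i\sqrt2\,\Pi/f_\pi)$, and
$f_\pi=93$ MeV. We fix $c$ from the proton-to-vacuum matrix element. For a
null vector $n$, Eq.~(\ref{chiral}) gives, up to a phase,
\begin{equation}
\langle0|\,n_\rho\,(n\!\cdot\!\gamma)N^\rho_{udu}|p\rangle
=\tfrac12\,c\,(n\!\cdot\!p)(n\!\cdot\!\gamma)P_Lu_p .
\end{equation}
With $c$ replaced by $f_N$, this is the definition of the leading-twist
nucleon constant. Its lattice value at 2 GeV is
$f_N\simeq3.5\times10^{-3}$ GeV$^2$ \cite{bali}, so we set $|c|=f_N$. This is
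$2.6$ times smaller than the NDA value used in Refs.~\cite{lmw,ma}.

The hyperon pole graphs are proportional to $p_G^2$ and vanish. For the
contact term, put $X=ipK^-/(\sqrt2f_\pi)$. To first order in the kaon field,
$(\xi B\xi)_{11}=(\xi B\xi)_{33}=X$ and $B_{13}\Sigma_{31}=2X$. The flavor
contraction in Eq.~(\ref{chiral}) is then $\frac12[(2X-X)+X]=X$ for
$(us)_Ld_R$, and $\frac12X$ for $(ud)_Ls_R$. Using
$p_p\cdot p_G=(m_p^2-m_K^2)/2$, we get
\begin{equation}
|{\cal A}|=\frac{|\lambda''|\,\kappa\,|\mu(J_u-J_d)|}{32\pi^2F}\,R_7\,
\frac{r f_N}{\sqrt2f_\pi}\,\frac{m_p^2-m_K^2}{2},
\end{equation}
with $r=1$ for $jk=12,13$ and $r=\frac12$ for $jk=23$. The factor
$R_7\simeq0.89$ comes from the QCD evolution
$dC_7/d\ln Q=\alpha_3C_7/3\pi$ \cite{ma} between 2 TeV and 2 GeV. For equal
masses, Eq.~(\ref{limit}) now gives
\begin{equation}
|\lambda''_{ijk}|<\frac{1.9\times10^{-14}}{r\,\kappa_{ijk}\,|\cos2\beta|}
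\Big(\frac{m_0}{2\,{\rm TeV}}\Big)\Big(\frac{m_{3/2}}{\rm eV}\Big),
\qquad i=2,3 .
\label{boundG}
\end{equation}
The kaon is not soft, so higher chiral orders could change this number by a
factor of a few. Like the earlier gravitino bounds, it is an estimate in that
respect. The dimension-seven amplitude also disappears on the special surface
$J_u=J_d$.

We turn now to the axino $\tilde a$, the fermion of a canonically normalized
superfield $A$. The operator used in Ref.~\cite{ccl} contains the Dirac
operator acting on a light quark. By the equation of motion it is
proportional to a light quark mass, a suppression that the NDA estimate in
Eq.~(\ref{old}) does not include. Unlike the Goldstino, however, the axino
can have nonderivative couplings once supersymmetry is broken:
\begin{equation}
{\cal L}\supset\sum_{I=u^c,d^c,s^c}\eta_I\,\phi_I^*(\psi_I\tilde a)
+{\rm h.c.}
\label{eta}
\end{equation}
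Integrating out the squarks between this vertex and $\lambda''_{112}$ gives
$-\lambda''_{112}\sum_I\eta_I{\cal O}_I/m_{\tilde I}^2$. Here
${\cal O}_u=(u^c\tilde a)(d^cs^c)$, with colors antisymmetrized, and
${\cal O}_d$ and ${\cal O}_s$ are its cyclic permutations. The Fierz identity
reads ${\cal O}_u+{\cal O}_d+{\cal O}_s=0$. For equal down and strange squark
parameters, only ${\cal O}_u$ survives, and
\begin{equation}
|{\cal A}|=|\lambda''_{112}|\,R_6\,W_{dsu}
\left|\frac{\eta_u}{m_{\tilde u}^2}-\frac{\eta_d}{m_{\tilde d}^2}\right| .
\label{A112}
\end{equation}
The QCD factor for dimension-six operators is $R_6\simeq1.4$ \cite{bino}.

The required form factors have been computed directly on the lattice. At
2 GeV their magnitudes are
\begin{equation}
W_{dsu}=0.072\ {\rm GeV}^2,\qquad W_{usd}=0.049\ {\rm GeV}^2,\qquad
W_{uds}=0.134\ {\rm GeV}^2 .
\end{equation}
They refer to $(ds)_Lu_L$ \cite{yoo}, and to $(us)_Rd_L$ and $(ud)_Rs_L$
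\cite{aoki}, or to their parity images. The two lattice calculations differ
by about $30\%$, which we take as the hadronic uncertainty.

In the DFSZ model, with PQ-invariant Yukawa and $\lambda''$ couplings, we may
choose fields such that $A$ appears only through $\mu\to\mu\,e^{c_HA/F_a}$.
The usual $\mu$ term $S^2H_u\!\cdot\!H_d$ has $c_H=2$, which we compare with
$c_q=1$ in Eq.~(\ref{old}). The Higgsinos couple to the axino and to the bino
$\tilde B$ through
\begin{equation}
-{\cal L}\supset\mu\,h_u\!\cdot\!h_d
+\frac{c_H\mu}{F_a}\,\tilde a\,(H_u\!\cdot\!h_d+h_u\!\cdot\!H_d)
+\frac{g'}{\sqrt2}\,\tilde B\,(H_u^\dagger h_u-H_d^\dagger h_d)+{\rm h.c.}
\label{DFSZ}
\end{equation}
Integrating them out, with the axino and bino at zero momentum, we obtain
\begin{equation}
{\cal L}_{\rm mix}=\frac{g'c_H}{\sqrt2F_a}\,(\tilde a\tilde B)
\left[H_u^\dagger\frac{|\mu|^2}{|\mu|^2+\partial^2}H_u
-H_d^\dagger\frac{|\mu|^2}{|\mu|^2+\partial^2}H_d\right]+{\rm h.c.}
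\end{equation}
Through one Higgs loop, the expectation value of the bracket is
\begin{equation}
v^2(\sin^2\beta-\cos^2\beta)+2\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{|\mu|^2(\Delta_u-\Delta_d)}{k^2+|\mu|^2}\equiv-\hat v^2\cos2\beta ,
\end{equation}
where the factor 2 counts the doublet components. Since
$\Delta_u-\Delta_d=-m_A^2\cos2\beta/[k^2(k^2+m_A^2)]$, the integral gives
\begin{equation}
\hat v^2=v^2+\frac{|\mu|^2m_A^2}{8\pi^2}\,
\frac{\ln(m_A^2/|\mu|^2)}{m_A^2-|\mu|^2}.
\end{equation}
The first term is the known tree-level mixing \cite{bae}. The second always
adds to it, and is the larger one when $|\mu|=m_A>1.6$ TeV.

The bino has mass $M_1$ and couples as
$-\sqrt2g'Y_I\phi_I^*\psi_I\tilde B$. Eliminating it gives
\begin{equation}
\eta_I=\frac{g'^2Y_I\,c_H\,\hat v^2\cos2\beta}{M_1F_a}.
\end{equation}
The direct couplings of the Higgsinos to light quarks are negligible in
comparison. Because $Y_{u^c}-Y_{d^c}=-1$, there is no cancellation in
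Eq.~(\ref{A112}) for degenerate squarks. Take $|\mu|=m_A=2$ TeV,
$|M_1|=400$ GeV, $c_H=2$, $\tan\beta=10$ and $g'^2=0.132$. Then
$\hat v^2=8.1\times10^4$ GeV$^2$ and $|\eta_u-\eta_d|=52\ {\rm GeV}/F_a$. We
arrive at
\begin{equation}
|\lambda''_{112}|<2\times10^{-16}
\Big(\frac{m_0}{2\,{\rm TeV}}\Big)^2
\Big(\frac{|M_1|}{400\,{\rm GeV}}\Big)
\Big(\frac{8.1\times10^4\,{\rm GeV}^2}{\hat v^2\,|c_H\cos2\beta|/2}\Big)
\Big(\frac{F_a}{10^{10}\,{\rm GeV}}\Big).
\label{boundD}
\end{equation}

For $i=2,3$, the axino vertex in Eq.~(\ref{DFSZ}) can take the place of the
Goldstino vertex in the two boxes. The Higgsino line is now
$\langle h_d\bar h_d\rangle\propto\sigma\!\cdot\!k/(k^2+|\mu|^2)$. The
numerator of the first box becomes
\begin{equation}
k_\rho k_\nu\,(d^c\sigma^\rho\bar Q)(\tilde a\,\sigma^\nu\bar Q')
\to\tfrac12k^2\,(d^c\tilde a)(\bar Q\bar Q')
\end{equation}
up to a sign, after angular averaging and a Fierz transformation. The
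denominators are the same as in Eq.~(\ref{box}). The operator
${\cal O}_6=\epsilon_{abc}(d_k^{c\,a}\tilde a)
(\bar Q_i^{\,b}\!\cdot\!\bar Q_j^{\prime\,c})$ is even under
$Q\leftrightarrow Q'$, so by Eq.~(\ref{mirror}) the two boxes add:
\begin{equation}
C_6=\frac{\lambda''_{ijk}\,y_{u_i}y_{d_j}\,c_H\mu}{32\pi^2F_a}\,(J_u+J_d).
\label{C6}
\end{equation}
No choice of masses makes this vanish. In the supersymmetric limit
$J_u=J_d=1/|\mu|^2$. Equation~(\ref{C6}) then agrees with the $A$ derivative
of the one-loop K\"ahler term
$\lambda''y_uy_d\,Q^\dagger Q^{\prime\dagger}D^c\ln|\mu|^2/(16\pi^2\mu^*)$.

The flavor factors are again those of Eq.~(\ref{kappa}), and the form factors
are $R_6W_{usd}$ for $jk=12,13$ and $R_6W_{uds}$ for $jk=23$. For equal
masses we find
\begin{equation}
|\lambda''_{ijk}|<\frac{8.3\ (3.0)\times10^{-16}}{\kappa_{ijk}}
\Big(\frac{2}{|c_H|}\Big)\Big(\frac{m_0}{2\,{\rm TeV}}\Big)
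\Big(\frac{F_a}{10^{10}\,{\rm GeV}}\Big),\qquad i=2,3,
\label{boundB}
\end{equation}
where the number in parentheses applies to $jk=23$.

Consider next a hadronic axion model whose heavy quarks carry only color. The
axino then enters through the holomorphic QCD coupling,
\begin{equation}
\frac1{g_3^2}\to\frac1{g_3^2}+\frac{\sqrt2\,A}{8\pi^2F_a}.
\label{holo}
\end{equation}
We obtain $\eta_I$ from the wave function renormalization, following the
method of Ref.~\cite{gr}. A term
$-\int d^4\theta\,\bar\theta^2\eta_IA\,\Phi_I^\dagger\Phi_I$ contains both the
coupling (\ref{eta}) and a shift $\eta_IF_A$ of the squared squark mass,
where $F_A$ is the auxiliary field of $A$. Hence $\eta_I$ is the term linear
in $F_A$ in the running soft mass.

By Eq.~(\ref{holo}), a background $F_A$ shifts the gluino mass by an amount
of magnitude $\sqrt2\,\alpha_3|F_A|/(4\pi F_a)$. This shift runs in the same
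way as $M_3$. Both are present below the scale $M_*$, the smaller of the
messenger mass and the heavy quark mass. The one-loop equations
$dm^2/d\ln Q=-8\alpha_3|M_3|^2/3\pi$ and
$d\alpha_3/d\ln Q=-3\alpha_3^2/2\pi$ give
\begin{equation}
m^2(m_0)=m^2(M_*)+\tfrac89|M_3|^2L,\qquad
L=1-\frac{\alpha_3^2(M_*)}{\alpha_3^2(m_0)} .
\end{equation}
Extracting the term linear in $F_A$, we find, with the leading logarithms
summed,
\begin{equation}
|\eta_u|=|\eta_d|=\frac{2\sqrt2}{9\pi}\,\frac{\alpha_3|M_3|}{F_a}\,L ,
\label{etaK}
\end{equation}
where $\alpha_3$ and $M_3$ are evaluated at $m_0$. For $m_0=2$ TeV and
$\alpha_3=0.082$, $L$ goes from $0.35$ to $0.6$ as $M_*$ goes from $10^6$ to
$10^{10}$ GeV. The first logarithm of Eq.~(\ref{etaK}) is $4/3$ times the
coupling of Ref.~\cite{covi}, which was computed from the axino-gluino-gluon
vertex without its $D$-term partner.

Since $\eta_u=\eta_d$, the amplitude (\ref{A112}) is proportional to the
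splitting $\delta=m_0^2\,|m_{\tilde u}^{-2}-m_{\tilde d}^{-2}|$. Its vanishing
at $\delta=0$ holds to all orders in $\alpha_3$. Indeed, for degenerate
squarks both QCD and the $\lambda''_{112}$ term respect the $SU(3)$ that
rotates $(U_1^c,D_1^c,D_2^c)$, while the ${\cal O}_I$ belong to an octet. For
nonzero splitting the bound is
\begin{equation}
|\lambda''_{112}|<1.3\times10^{-14}\Big(\frac{0.1}{\delta}\Big)
\Big(\frac{0.5}{L}\Big)\Big(\frac{2\,{\rm TeV}}{|M_3|}\Big)
\Big(\frac{m_0}{2\,{\rm TeV}}\Big)^2
\Big(\frac{F_a}{10^{10}\,{\rm GeV}}\Big).
\label{boundK}
\end{equation}
We have not computed the hypercharge corrections at the next loop order,
which also break this $SU(3)$. By power counting their relative size is
$(g'^2/16\pi^2)\,m_0^2/(|M_1M_3|\delta)$. Equation~(\ref{boundK}) is thus
under control for $\delta$ of order $0.1$ or larger. It gives only the order
of magnitude for the percent-level splitting of minimal gauge mediation.

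Table~\ref{tab} compares our results with those of Refs.~\cite{ccl,chl}. We
use the running masses $(m_t,m_b,m_c,m_s)=(145,\,2.3,\,0.52,\,0.044)$ GeV at
2 TeV, together with $|V_{us}|=|V_{cd}|=0.225$, $|V_{cs}|=0.973$,
$|V_{ub}|=0.0037$, $|V_{td}|=0.0086$ and $|V_{ts}|=0.041$. Electroweak
running and threshold corrections to the Yukawa couplings are neglected. The
earlier numbers correspond to a lifetime limit of $10^{32}$ yr. We have
divided them by $\sqrt{59}=7.7$, so that none of the gain shown is due to
better data.

\begin{table}[h]
\caption{Upper bounds for $m_0=|\mu|=m_A=2$ TeV, $|M_1|=400$ GeV,
$\tan\beta=10$ and $c_H=2$. The gravitino bounds are in units of
$m_{3/2}/{\rm eV}$ and the axino bounds in units of $F_a/10^{10}$ GeV. The
earlier bounds are those of Ref.~\cite{chl}, scaled to 2 TeV and to the
present lifetime limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
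&&\multicolumn{2}{c}{Gravitino}&\multicolumn{2}{c}{DFSZ axino}\\
$ijk$&$\kappa_{ijk}$&Earlier&This work&Earlier&This work\\ \hline
112&--&$2.9\times10^{-15}$&--&$4.1\times10^{-15}$&$2.0\times10^{-16}$\\
212&$1.7\times10^{-6}$&$1.7\times10^{-7}$&$1.2\times10^{-8}$
&$2.3\times10^{-7}$&$4.9\times10^{-10}$\\
213&$1.4\times10^{-6}$&$2.9\times10^{-7}$&$1.4\times10^{-8}$
&$4.1\times10^{-7}$&$5.7\times10^{-10}$\\
223&$3.3\times10^{-7}$&$1.7\times10^{-6}$&$1.2\times10^{-7}$
&$2.3\times10^{-6}$&$9.1\times10^{-10}$\\
312&$2.0\times10^{-5}$&$2.9\times10^{-8}$&$9.9\times10^{-10}$
&$4.1\times10^{-8}$&$4.2\times10^{-11}$\\
313&$1.7\times10^{-5}$&$5.8\times10^{-8}$&$1.1\times10^{-9}$
&$5.8\times10^{-8}$&$4.9\times10^{-11}$\\
323&$3.5\times10^{-6}$&$2.9\times10^{-7}$&$1.1\times10^{-8}$
&$4.1\times10^{-7}$&$8.5\times10^{-11}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Reference~\cite{chl} took $\sin2\beta=1$ and older quark masses. If we
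instead evaluate its loop factor $\kappa/16\pi^2$ with our inputs, the gain
for $jk=12,13$ (for $jk=23$) is about $24$ ($12$) for the gravitino and $800$
($2000$) for the DFSZ axino. These gains grow linearly with $m_0$. For the
hadronic axino, the rescaled Eq.~(\ref{old}) gives $4\times10^{-13}$ to
$4\times10^{-12}$, to be compared with Eq.~(\ref{boundK}).

In conclusion, proton decay into a light axino proceeds through operators of
dimension six. They give the bounds (\ref{boundD}) and (\ref{boundK}) on
$\lambda''_{112}$, which for the spectrum considered are stronger than the
earlier ones by factors of $20$ and $30$--$300$ at the same lifetime limit.
They also give the bound (\ref{boundB}), which improves the DFSZ limits on
the six charm and top couplings by about three orders of magnitude. For the
gravitino, an operator of dimension seven improves the limits on the same six
couplings by an estimated factor of $15$--$50$ [see Eq.~(\ref{boundG})]. For
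$i=1$ this operator is suppressed by the up quark Yukawa coupling. We
therefore do not improve the gravitino bound on $\lambda''_{112}$ beyond the
gain from the new data, nor the bounds on $\lambda''_{113}$ and
$\lambda''_{123}$.

\end{document}
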